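\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[british]{babel}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\MS}{SS}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Hodge numbers and plurigenera of homologous smooth divisors}
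\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two smooth divisors having the same cohomology class on a complex
projective manifold. We prove that their Hodge numbers and plurigenera coincide
if their difference generates a subgroup of the Picard group with connected
Zariski closure. In general they coincide on a cyclic étale cover whose degree
is the number of components of this closure, and this degree cannot be lowered
in general. This answers, up to that cover, a question of Fulton and Totaro.
The proofs use Morse theory on a semiabelian variety without complete curves and
a difference equation on the Picard variety.
\end{abstract}

\maketitle

\section{Introduction}

The smooth members of a linear system on a complex projective manifold $X$ form
a connected family. They therefore have the same Hodge numbers and, by a theorem
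of Siu \cite{Siu}, the same plurigenera. Much less is clear for two smooth
divisors which are only \emph{homologous}. Their Chern numbers agree, by
adjunction, but there may be no family of divisors joining them.

The basic instance is the following. Let $\cL$ be a point of infinite order of
$\Pic^0(A)$, where $A$ is an abelian variety, and let
\begin{equation}\label{eq:Pi}
\Pi=\PP(\cO_A\oplus\cL)
\end{equation}
be the total space of $\cL$, completed by a section at infinity. The zero
section and the section at infinity are homologous, and neither of them moves,
even after a finite étale cover of $\Pi$. Of course these two divisors are
isomorphic. However, their inverse images under a morphism $X\to\Pi$ usually are
not, and there is no evident relation between their cohomology groups.

\subsection{Background and aims}

In connection with the study of degeneracy loci, Fulton asked whether the Betti
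numbers of a smooth divisor can be computed from its class in $H^2(X,\Z)$.
Totaro \cite{To} took up this question, for Hodge numbers as well as Betti
numbers. He observed that the answer is positive if the divisor is ample or if
$b_1(X)=0$, and he found two connected homologous smooth divisors with different
Betti numbers. He conjectured that such failures disappear on covers: any two
connected homologous smooth divisors should have cyclic étale covers which are
deformation equivalent \cite[Conjecture 6.1]{To}.

Totaro proved a weaker form of this statement, in which one may deform through
positive characteristic, assuming that $\Pic^0(X)$ is isogenous to a product of
elliptic curves \cite[Theorem 6.3]{To}. For general $X$ his method depends on an
open problem about reductions of abelian varieties. Later Pereira
\cite[Theorem 4]{Pe} proved, with no such assumption, that the two divisors have
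\emph{diffeomorphic} étale covers. This takes care of the Betti numbers of
suitable covers. It leaves open the question for Hodge numbers, which are not
invariant under diffeomorphisms (see \cite{KoS}).

Our aim is to settle the question for Hodge numbers, and also for plurigenera,
for every $X$, and to identify a cover that suffices.

\medskip

{\bf Terminology.} We work over $\C$. Throughout, $X$ is a smooth connected
projective variety, and $D_1,D_2\subset X$ are smooth reduced divisors, not
necessarily connected, with the same class in $H^2(X,\Q)$. We write
$P_m(D)=h^0(D,mK_D)$. The line bundle
\[
L=\cO_X(D_1-D_2)
\]
belongs to the proper algebraic group $\Pic^\tau(X)$ of numerically trivial line
bundles. Let $G$ be the Zariski closure of the subgroup generated by $L$, and
let $G^0$ be its identity component. We call
\[
e=[G:G^0]
\]
the \emph{index} of the pair $(D_1,D_2)$. If $L$ is torsion, $e$ is its order.

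\medskip

{\bf Statement of the results.} When the index is $1$, no cover is needed.

\begin{theorem}\label{thm:main}
Suppose that $G$ is connected. Then
\[
h^{p,q}(D_1)=h^{p,q}(D_2)\qquad\text{and}\qquad P_m(D_1)=P_m(D_2)
\]
for all $p,q\ge 0$ and all $m\ge 1$.
\end{theorem}

\begin{theorem}\label{thm:cover}
In general, there is a connected cyclic étale cover $\pi:\tilde X\to X$ of degree
$e$ such that $\pi^{-1}(D_1)$ and $\pi^{-1}(D_2)$ have the same Hodge numbers
and the same plurigenera. If $D_1$ and $D_2$ are connected, they have connected
cyclic étale covers, of the same degree dividing $e$, with the same Hodge
numbers and the same plurigenera.
\end{theorem}

\begin{remark}\phantom{}
\begin{enumerate}
\item The degree is optimal in the following sense. For every $e\ge 2$ there is a
pair of index $e$ on a threefold $X$ such that the Hodge numbers become equal on
a connected finite étale cover of $X$ only if its degree is a multiple of $e$.
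See \S\ref{ss:sharp}.
\item As far as we know, Theorem \ref{thm:main} and the bound on the degree are
new even for Betti numbers.
\item Theorem \ref{thm:cover} proves what Totaro's conjecture predicts about
Hodge numbers and plurigenera. We do not prove that the covers are deformation
equivalent, and we make no claim in that direction.
\end{enumerate}
\end{remark}

Here are two consequences in which no cover appears. The second shows that every
negative answer to Fulton's question is caused by torsion.

\begin{corollary}\label{cor:kappa}
The Kodaira dimension of a smooth connected divisor on $X$ depends only on its
class in $H^2(X,\Q)$.
\end{corollary}

\begin{corollary}\label{cor:torsion}
Suppose that $D_1,D_2$ have the same class in $H^2(X,\Z)$, so that $L$ may be
viewed as a point of $\Pic^0(\Alb X)$. If some Hodge number or plurigenus of
$D_1$ differs from that of $D_2$, then the restriction of $L$ to some abelian
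subvariety of $\Alb X$ is torsion and non-trivial. If moreover $\Alb X$ is
simple, then $D_1$ and $D_2$ are $\Q$-linearly equivalent.
\end{corollary}

We end this introduction by saying where the ingredients come from. The
reduction to disjoint divisors and the use of the Albanese map are in \cite{To}.
The logarithmic $1$-form attached to a flat line bundle is the main tool of
\cite{Pe}. Morse theory for perverse sheaves is classical \cite{KS}, and it was
applied to invariant $1$-forms on semiabelian varieties by Franecki and Kapranov
\cite{FK}. They work with a generic form, whereas our form is imposed by the two
divisors. The point is that, when $G$ is connected, this particular form still
has finitely many critical points. We combine this fact with Saito's theory of
Hodge modules \cite{Sa1,Sa2}. For plurigenera we use an extension theorem of
Varolin \cite{Va} and the known structure of pluricanonical jump loci.

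\section{Reduction to a ruled variety over an abelian variety}\label{sec:reduction}

In this section we deduce the other results from Theorem \ref{thm:main}, and then
show that the example \eqref{eq:Pi} is universal for pairs of index $1$.

\subsection{The cyclic cover}

\begin{proof}[Proof of Theorem \ref{thm:cover}, assuming Theorem \ref{thm:main}]
The group $G/G^0$ is cyclic of order $e$, generated by the class of $L$. The
closure of the subgroup generated by $L^e$ lies in $G^0$ and has finite index in
$G$, so it equals $G^0$. As $G^0$ is divisible, we can write $L^e=R^e$ with
$R\in G^0$. Then $R$ generates a dense subgroup of $G^0$, and
$Q=L\otimes R^{-1}$ has order exactly $e$.

Let $\pi:\tilde X\to X$ be the connected cyclic étale cover of degree $e$ defined
by $Q$. The line bundle $\pi^*L\cong\pi^*R$ generates a dense subgroup of the
abelian variety $\pi^*G^0$. Hence the pair $(\pi^{-1}D_1,\pi^{-1}D_2)$ has index
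$1$, and Theorem \ref{thm:main} applies to it.

In particular, comparing $h^{0,0}$, the two inverse images have the same number
$c$ of components. If $D_\nu$ is connected, the components of $\pi^{-1}(D_\nu)$
are mutually isomorphic cyclic étale covers of $D_\nu$ of degree $e/c$. Dividing
all the equalities by $c$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary \ref{cor:kappa} follows from Theorem \ref{thm:cover}, because finite
étale covers preserve the Kodaira dimension \cite[Theorem 5.13]{Ue}.

In Corollary \ref{cor:torsion} we have $e>1$ by Theorem \ref{thm:main}. The
quotient map $\Pic^0(X)\to\Pic^0(X)/G^0$ is the restriction map to $\Pic^0(B)$
for an abelian subvariety $B\subset\Alb X$, and $L|_B$ has order $e$. If
$\Alb X$ is simple, then $B=\Alb X$ and $L$ is torsion.
\end{proof}

\subsection{Pairs of index one}

From now on $G$ is connected. A common irreducible component of $D_1$ and $D_2$
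is a connected component of both. Removing it does not change $L$, and our
invariants are additive over components. We may thus assume that $D_1$ and $D_2$
have no common component. We may also assume that they are non-empty, since they
have the same degree in any projective embedding.

Let $A$ be the dual of the abelian variety $G$; we allow $A$ to be a point. The
inclusion $G\subset\Pic^0(X)$ is dual to a quotient $\Alb X\to A$. Composing with
an Albanese map, we get $a:X\to A$ such that $a^*:\Pic^0(A)\to G$ is an
isomorphism. Let $\cL\in\Pic^0(A)$ satisfy $a^*\cL\cong L$. Define $\Pi$ by
\eqref{eq:Pi}, and call $A_1$ its zero section and $A_2$ its section at infinity.

\begin{lemma}\label{lem:model}
There are a smooth connected projective variety $Y$ and a morphism $f:Y\to\Pi$
such that the scheme $f^{-1}(A_\nu)$ is isomorphic to $D_\nu$ for $\nu=1,2$.
\end{lemma}

\begin{proof}
The bundle $L=a^*\cL$ has a rational section with divisor $D_1-D_2$. Let
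$Y'\subset X\times_A\Pi$ be the closure of its graph. Locally on $X$, trivialise
$L$, write $w=w_1/w_2$ for the fibre coordinate, and write the section as
$s_1/s_2$, where $s_\nu$ is an equation of $D_\nu$. Since $s_1,s_2$ have no common
factor, $Y'$ is the hypersurface
\[
s_1w_2=s_2w_1.
\]
The inverse image of $A_\nu$ in $Y'$ is given by $w_\nu=s_\nu=0$, so it projects
isomorphically onto $D_\nu$. It is a smooth Cartier divisor, hence $Y'$ is smooth
along it. We take for $Y$ a projective resolution of $Y'$ which is an isomorphism
over the smooth locus.
\end{proof}

It is therefore enough to prove Theorem \ref{thm:main} in the following
situation.

\begin{setup}\label{setup}
We are given:
\begin{enumerate}
\item an abelian variety $A$ of dimension $g$, and a point $\cL$ generating a
Zariski-dense subgroup of $\hat A=\Pic^0(A)$;
\item the bundle $\Pi\to A$ with its disjoint sections $A_1,A_2$, so that
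$\cO_\Pi(A_1-A_2)$ is the pull-back of $\cL$;
\item a smooth connected projective variety $Y$ of dimension $n+1$, and a
morphism $f:Y\to\Pi$ such that $D_\nu=f^*A_\nu$ is a smooth reduced divisor for
$\nu=1,2$.
\end{enumerate}
We fix a flat Hermitian metric on $\cL$. Locally on $A$, we denote by $w$ the
fibre coordinate defined by a flat frame of norm $1$. It is holomorphic, and
unique up to a constant factor of modulus $1$. Thus
\[
u=\log|w|\qquad\text{and}\qquad \omega=\frac{dw}{w}
\]
are well defined on $\Pi^\circ=\Pi\setminus(A_1\cup A_2)$, and
$du=\operatorname{Re}\omega$. The situation is symmetric: exchanging $A_1$ with
$A_2$ replaces $\cL$ by $\cL^{-1}$ and $w$ by $1/w$.
\end{setup}

\begin{lemma}\label{lem:finite}
Let $Z$ be the set of critical points of $u\circ f$ on $f^{-1}(\Pi^\circ)$. Then
$\Sigma=f(Z)$ is finite.
\end{lemma}

\begin{proof}
The form $f^*\omega$ is a holomorphic section of the vector bundle
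$\Omega^1_Y(\log(D_1+D_2))$. Its residues along $D_1$ and $D_2$ are $1$ and $-1$,
so it vanishes at no point of these divisors. Elsewhere its zeros are the zeros
of its real part $d(u\circ f)$. Hence $Z$ is the zero set of this section, and is
a closed subvariety of $Y$. It follows that $\Sigma$ is a closed subvariety of
$\Pi$ contained in $\Pi^\circ$.

It remains to see that any morphism $C\to\Pi^\circ$ from a smooth connected
projective curve is constant. Such a morphism consists of a map $c:C\to A$ and a
nowhere vanishing section of $c^*\cL$. The homomorphism $c^*:\hat A\to\Pic^0(C)$
then kills $\cL$, so it is zero. Dually, $\Alb C\to A$ is zero, and $c$ is
constant. So $C$ maps to a fibre of $\Pi^\circ\to A$, which is affine.
\end{proof}

\section{The Hodge numbers agree}\label{sec:hodge}

We work in Setup \ref{setup}. We first split the cohomology of $D_1$ and $D_2$
into corresponding pieces. For each piece, a Lefschetz theorem handles all
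degrees but one, and the remaining degree is recovered from Euler
characteristics.

\subsection{Decomposing the cohomology}

We use the formalism of mixed Hodge modules \cite{Sa2}, and the following results
of Saito. Pure Hodge modules are understood to be polarisable, and the ambient
varieties are smooth and projective.

\begin{enumerate}
\item[(S1)] The direct image of a pure Hodge module $M$ of weight $\ell$ under a
morphism $f$ is isomorphic to $\bigoplus_i(\mathcal H^if_*M)[-i]$, and
$\mathcal H^if_*M$ is pure of weight $\ell+i$
(\cite[Th\'eor\`eme 5.3.1]{Sa1}, \cite[\S4.5]{Sa2}).

\item[(S2)] Let $M$ be pure of weight $\ell$ on $V$, with underlying filtered left
$\mathcal D$-module $(\cM,F)$. Then $H^j(V,M)$ is a polarisable Hodge structure of
weight $\ell+j$, and $H^j(V,M)\cong H^{-j}(V,M)(-j)$ for $j\ge0$. The graded
pieces of its Hodge filtration are the $j$-th hypercohomology groups of the
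complexes
\[
\gr^F_p\cM\to\Omega^1_V\otimes\gr^F_{p+1}\cM\to\cdots\to
\Omega_V^{\dim V}\otimes\gr^F_{p+\dim V}\cM,
\]
placed in degrees $-\dim V,\dots,0$ \cite[Th\'eor\`eme 5.3.1]{Sa1}.

\item[(S3)] With $M$ as in (S2), let $\iota:H\to V$ be a smooth hypersurface which
is non-characteristic for $\cM$. Then $M_H=\iota^*M[-1]$ is a pure Hodge module of
weight $\ell-1$, and $\iota^!M\cong M_H(-1)[-1]$. Its filtered
$\mathcal D$-module $\cM_H$ fits in exact sequences
\begin{equation}\label{eq:gr}
0\to\gr^F_p\cM\otimes\cO_V(-H)\to\gr^F_p\cM\to\iota_*\gr^F_p\cM_H\to0
\end{equation}
(\cite[Lemma 2.25]{Sa2}; see also \cite[Theorem 4.16]{KeS}).
\end{enumerate}

We recall why \eqref{eq:gr} is exact on the left. If $t$ is a local equation of
$H$, then $t$ is injective on $\cM$ and the $V$-filtration of $\cM$ along $H$ is
the $t$-adic one. The compatibility of $F$ with the $V$-filtration, which is part
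of the definition of a Hodge module, then reads $F_p\cM\cap t\cM=tF_p\cM$. So $t$
is injective on $\gr^F_p\cM$.

\medskip

By (S1) there are pure Hodge modules $M^i$ on $\Pi$ with
\begin{equation}\label{eq:decomp}
f_*\Q^H_Y[n+1]\cong\bigoplus_iM^i[-i].
\end{equation}
Let $M$ be one of them and let $K$ be its underlying perverse sheaf. We write
$\MS(K)$ for the microsupport of $K$, which is also the characteristic variety of
$\cM$ \cite[Theorem 11.3.3]{KS}.

\begin{lemma}\label{lem:SS}
The following hold.
\begin{enumerate}
\item The hypersurfaces $A_1$ and $A_2$ are non-characteristic for $\cM$.
\item If $z\in\Pi^\circ\setminus\Sigma$, no non-zero real multiple of $du_z$ lies
in $\MS(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a shift, $K$ is a direct summand of $Rf_*\Q_Y$. By the estimate for proper
direct images \cite[Proposition 5.4.4]{KS}, a covector $\xi$ at $z$ can lie in
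$\MS(K)$ only if $\xi\circ df_y=0$ for some $y\in f^{-1}(z)$. This is impossible
for a non-zero conormal vector of $A_\nu$, because $f^*A_\nu$ is smooth and
reduced. It is impossible for the covectors in (2) by the definition of $\Sigma$.
\end{proof}

Let $\iota_\nu:A\cong A_\nu\to\Pi$ be the inclusion. By (S3),
$M^i_\nu=\iota_\nu^*M^i[-1]$ is a pure Hodge module on $A$. Restricting
\eqref{eq:decomp} to $A_\nu$ and using proper base change, we obtain isomorphisms
of Hodge structures
\begin{equation}\label{eq:HD}
H^{n+k}(D_\nu,\Q)\cong\bigoplus_iH^{k-i}(A,M^i_\nu).
\end{equation}

\subsection{A Lefschetz theorem}

Let $U=\Pi\setminus A_2$ be the total space of $\cL$.

\begin{proposition}\label{prop:lefschetz}
The restriction map $H^k(U,K)\to H^k(A_1,\iota_1^*K)$ is an isomorphism for
$k\le-2$.
\end{proposition}

\begin{proof}
The function $\rho=|w|^2:U\to[0,\infty)$ is real-analytic and proper, and equals
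$\exp(2u)$ on $\Pi^\circ$. Put $\mathcal F=R\rho_*(K|_U)$. By Lemma
\ref{lem:finite}, $\rho(\Sigma)$ is a finite set of positive numbers
$t_1<\dots<t_r$. Set $t_0=0$, $t_{r+1}=\infty$ and $I_j=[0,t_{j+1})$.

By Lemma \ref{lem:SS}(2) and \cite[Propositions 5.4.4 and 5.4.5]{KS}, the
cohomology sheaves of $\mathcal F$ are locally constant on each interval
$(t_j,t_{j+1})$. Consequently
\[
R\Gamma(I_0,\mathcal F)\cong\mathcal F_0\cong R\Gamma(A_1,\iota_1^*K),
\qquad R\Gamma(I_r,\mathcal F)=R\Gamma(U,K),
\]
and for $1\le j\le r$ there are distinguished triangles
\[
W_j\to R\Gamma(I_j,\mathcal F)\to R\Gamma(I_{j-1},\mathcal F)\xrightarrow{+1},
\qquad W_j=\bigl(R\Gamma_{[t_j,\infty)}\mathcal F\bigr)_{t_j}.
\]
It suffices to prove that each $W_j$ has cohomology only in degree $0$.

By proper base change, $W_j$ is the cohomology of the restriction of
$R\Gamma_{\{\rho\ge t_j\}}K$ to $\rho^{-1}(t_j)$. The stalk of this complex at a
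point $z\in\rho^{-1}(t_j)$ is
\[
W(z)=\bigl(R\Gamma_{\{u\ge u(z)\}}K\bigr)_z .
\]
By Lemma \ref{lem:SS}(2) and the definition of the microsupport, $W(z)=0$ unless
$z\in\Sigma$. Hence $W_j$ is a finite direct sum of complexes $W(z)$ with
$z\in\Sigma$.

Near such a point we have $u-u(z)=\operatorname{Re}h$, where $h=\log(w/w(z))$ is
holomorphic and $h(z)=0$. The restriction of
$R\Gamma_{\{\operatorname{Re}h\ge0\}}K$ to $\{h=0\}$ is the complex of vanishing
cycles of $K$ along $h$, with the shift that makes it perverse (see
\cite[Lemma 1.3.2]{Sch} and \cite[Corollary 10.3.13]{KS}). Its stalk at $z'$ is
$W(z')$, so it is supported on the finite set $\Sigma$. A perverse sheaf with
finite support is concentrated in degree $0$, and this concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for Hodge numbers}

Let $\ell$ be the weight of $M$, and put
\[
M_\nu=\iota_\nu^*M[-1],\qquad H^j_\nu=H^j(A,M_\nu).
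\]
The Hodge structure $H^j_\nu$ is pure of weight $\ell-1+j$. In view of
\eqref{eq:HD}, the equality $h^{p,q}(D_1)=h^{p,q}(D_2)$ follows from the next
statement, applied to each $M=M^i$.

\begin{proposition}\label{prop:pieces}
For $j\ne0$ the Hodge structures $H^j_1$ and $H^j_2$ are isomorphic. The Hodge
structures $H^0_1$ and $H^0_2$ have the same Hodge numbers.
\end{proposition}

\begin{proof}
By (S3), the long exact sequence of cohomology with supports in $A_2$ is an exact
sequence of mixed Hodge structures
\[
H^{k-1}(U,M)\to H_2^{k-1}(-1)\to H^k(\Pi,M)\to H^k(U,M)\to H_2^{k}(-1).
\]
Let $k\le-2$. The restriction map of Proposition \ref{prop:lefschetz} is a
morphism of mixed Hodge structures, so $H^k(U,M)\cong H_1^{k+1}$ is pure of weight
$\ell+k$. As $H_2^k(-1)$ has weight $\ell+k+1$, the last arrow is zero. The same
argument for $k-1$ shows that the first arrow is zero.

Polarisable Hodge structures form a semisimple category. Writing $j=k+1$, and
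then exchanging the roles of $A_1$ and $A_2$, we find
\[
H_1^j\oplus H_2^{j-2}(-1)\;\cong\;H^{j-1}(\Pi,M)\;\cong\;
H_2^j\oplus H_1^{j-2}(-1)\qquad(j<0).
\]
All these groups vanish for $j\ll0$. By increasing induction on $j$ and
cancellation, $H_1^j\cong H_2^j$ for every $j<0$. The hard Lefschetz isomorphism
in (S2) gives the same for $j>0$.

For $j=0$ it now suffices to show that, for every $p$, the number
$\sum_j(-1)^j\dim\gr^F_pH^j_\nu$ does not depend on $\nu$. Let $\cM_\nu$ be the
filtered $\mathcal D$-module of $M_\nu$. Since $\Omega^1_A$ is trivial, (S2) shows
that this number is
\[
\sum_{k=0}^g(-1)^{k-g}\binom gk\,\chi\bigl(A,\gr^F_{p+k}\cM_\nu\bigr).
\]
By \eqref{eq:gr}, for every $q$ we have
\[
\chi\bigl(A,\gr^F_q\cM_\nu\bigr)=\chi\bigl(\Pi,\gr^F_q\cM\bigr)
-\chi\bigl(\Pi,\gr^F_q\cM\otimes\cO_\Pi(-A_\nu)\bigr).
\]
The sheaf $\gr^F_q\cM$ is coherent, and $A_1,A_2$ have the same cohomology class.
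By the Riemann--Roch theorem the right-hand side is independent of $\nu$.
\end{proof}

\section{The plurigenera agree}\label{sec:pluri}

We remain in Setup \ref{setup} and fix $m\ge1$. We shall twist by all points of
$\hat A$ and study the resulting functions along the multiples of $\cL$. We need
two known results. The first is the case of smooth metrics of
\cite[Theorem 1]{Va}.

\begin{theorem}[Varolin]\label{thm:varolin}
Let $D$ be a smooth divisor on a smooth projective variety $Y$, and let $E$ be a
line bundle on $Y$. Suppose that $E$ and $\cO_Y(D)$ have smooth Hermitian metrics
whose curvature forms satisfy $\theta_E\ge0$ and $\mu\theta_E\ge\theta_D$ for some
integer $\mu>0$. Then the restriction map
\[
H^0\bigl(Y,m(K_Y+D+E)\bigr)\to H^0\bigl(D,m(K_D+E|_D)\bigr)
\]
is surjective.
\end{theorem}

The second is due to Simpson \cite{Sim} for $m=1$. For general $m$ it goes back to
work of Chen--Hacon, Lai and Siu; see \cite{HPS} and \cite{Sh}.

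\begin{theorem}\label{thm:jump}
Let $b:D\to A$ be a morphism from a smooth connected projective variety to an
abelian variety. For every $r$, the set of $\alpha\in\hat A$ with
$h^0(D,\cO(mK_D)\otimes b^*\alpha)\ge r$ is a finite union of translates of
abelian subvarieties by torsion points.
\end{theorem}

We denote points of $\hat A$ and their pull-backs by the same letter. Put
$N=\cO_Y(m(K_Y+D_1+D_2))$. As $D_1$ and $D_2$ are disjoint,
$N|_{D_\nu}\cong\cO(mK_{D_\nu})$. For $\alpha\in\hat A$ define
\[
\varphi_\nu(\alpha)=h^0\bigl(D_\nu,\cO(mK_{D_\nu})\otimes\alpha\bigr),\qquad
\psi(\alpha)=h^0\bigl(Y,N(-D_1)\otimes\alpha\bigr).
\]

\begin{lemma}\label{lem:difference}
For every $\alpha\in\hat A$ we have
\begin{equation}\label{eq:difference}
\varphi_1(\alpha)-\varphi_2(\alpha)=\psi(\alpha\otimes\cL)-\psi(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Give $\cO_\Pi(A_2)$ the smooth metric for which the canonical section has squared
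norm $(1+|w|^2)^{-1}$. Its curvature $\theta$ is locally the pull-back of the
Fubini--Study form by the holomorphic map $w$ to $\PP^1$, so $\theta\ge0$. Every
point of $\hat A$ carries a flat metric, and $\cO_Y(D_1)\cong\cO_Y(D_2)\otimes\cL$.
Therefore all the line bundles $\cO_Y(D_\nu)\otimes\beta$, with $\nu=1,2$ and
$\beta\in\hat A$, have smooth metrics with the same curvature $f^*\theta\ge0$.

Choose $\beta\in\hat A$ with $\beta^m=\alpha$. Theorem \ref{thm:varolin} applies
with $D=D_\nu$, $E=\cO_Y(D_{3-\nu})\otimes\beta$ and $\mu=1$. It shows that
\[
0\to H^0\bigl(Y,N(-D_\nu)\otimes\alpha\bigr)\to H^0(Y,N\otimes\alpha)\to
H^0\bigl(D_\nu,\cO(mK_{D_\nu})\otimes\alpha\bigr)\to0
\]
is exact for $\nu=1,2$. Since $N(-D_2)\cong N(-D_1)\otimes\cL$, we get
\[
\psi(\alpha)+\varphi_1(\alpha)=h^0(Y,N\otimes\alpha)
=\psi(\alpha\otimes\cL)+\varphi_2(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for plurigenera]
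By semicontinuity, each of $\varphi_1,\varphi_2,\psi$ takes its minimum on a dense
Zariski-open subset of $\hat A$. Applying \eqref{eq:difference} to a general
$\alpha$ shows that $\varphi_1$ and $\varphi_2$ have the same minimum.

By Theorem \ref{thm:jump}, applied to the components of $D_\nu$, the set where
$\varphi_\nu$ exceeds its minimum is a finite union of torsion translates of
proper abelian subvarieties. No such translate contains $\cL^k$ with $k\ne0$.
Otherwise a non-zero power of $\cL$ would lie in a proper abelian subvariety, and
$\cL$ would not generate a dense subgroup of $\hat A$. Thus
$\varphi_1(\cL^k)=\varphi_2(\cL^k)$ for $k\neq0$, and \eqref{eq:difference} gives
\[
\psi(\cL^{k+1})=\psi(\cL^k)\qquad(k\ne0).
\]
So $\psi$ is constant on each of the semigroups $\{\cL^k:k\ge1\}$ and
$\{\cL^k:k\le0\}$. The Zariski closure of a subsemigroup of an algebraic group is
a subgroup, hence both semigroups are dense in $\hat A$. Both constants are
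therefore equal to the minimum of $\psi$. In particular $\psi(\cL)=\psi(\cO_A)$,
and \eqref{eq:difference} with $\alpha=\cO_A$ reads $P_m(D_1)=P_m(D_2)$.
\end{proof}

\section{Comments on the proof}

\begin{remark}[The role of connectedness]
If $L\in\Pic^0(X)$, Lemma \ref{lem:model} also holds with $A=\Alb X$, whatever the
index. What is lost for $e>1$ is the possibility of choosing $A$ so that $\cL$
generates a dense subgroup of $\hat A$. Density was used twice. In Lemma
\ref{lem:finite} it excludes complete curves in the semiabelian variety
$\Pi^\circ$. In Section \ref{sec:pluri} it makes the sequence $\cL^k$ meet the
jump loci of $\varphi_1,\varphi_2$ only at $k=0$, and makes $\psi$ take its
minimum on both sides of that point.
\end{remark}

\begin{remark}[Hodge structures]
Proposition \ref{prop:pieces} gives more than an equality of numbers: in
\eqref{eq:HD}, all summands with $i\ne k$ are isomorphic for $D_1$ and $D_2$. The
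remaining summand can vary, as it already does for two members of a pencil, where
$A$ is a point.
\end{remark}

Our argument only sees rational cohomology, and the diffeomorphisms of \cite{Pe}
are between covers. This leaves the following question.

\begin{question}
If $(D_1,D_2)$ has index $1$, are $D_1$ and $D_2$ diffeomorphic?
\end{question}

\section{Explicit examples}

\subsection{Pairs of index one which do not move}

Let $g\ge1$, let $\cL$ generate a dense subgroup of $\hat A$, and let $f:X\to\Pi$
be a finite surjective morphism with $X$ and $D_\nu=f^*A_\nu$ smooth. For
instance, $f$ can be a double cover branched along a general sufficiently ample
divisor whose class is divisible by $2$. Here $G$ is the image of $\hat A$ in
$\Pic^0(X)$, so Theorem \ref{thm:main} applies.

The normal bundle of $D_\nu$ is the pull-back of $\cL^{\pm1}$. Every connected
finite étale cover of a component of $D_\nu$ surjects onto $A$. On such a cover
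the normal bundle is therefore numerically trivial and of infinite order, and has
no non-zero sections. So neither divisor moves in any finite étale cover of $X$,
and the theorem cannot be proved by joining them in a family of divisors on such
a cover.

\subsection{The degree of the cover cannot be lowered}\label{ss:sharp}

Fix $e\ge2$ and put $d=4e$. Let $S\subset\PP^3$ be the Fermat surface
\[
x_0^d+x_1^d+x_2^d+x_3^d=0,
\]
on which $\mu_e$ acts by multiplying $x_0$. The curves $C_1=S\cap\{x_0=0\}$ and
$C_2=S\cap\{x_1=0\}$ are smooth, connected and invariant, of the same genus
$\gamma\ge2$. The action is trivial on $C_1$ and faithful on $C_2$. Let $\mu_e$
act faithfully by translations on an elliptic curve $B$, and put
\[
B'=B/\mu_e,\qquad X=(S\times B)/\mu_e,\qquad D_\nu=(C_\nu\times B)/\mu_e .
\]
The diagonal action is free, so $X,D_1,D_2$ are smooth and connected.

The function $x_0/x_1$ has divisor $C_1-C_2$ and transforms by a faithful
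character of $\mu_e$. Hence $\cO_X(D_1-D_2)$ is the pull-back of a point of order
$e$ of $\Pic^0(B')$. The two divisors have the same class in $H^2(X,\Z)$, and the
pair has index $e$.

Since $S$ is simply connected, every connected finite étale cover of $X$ has the
form $X''=X\times_{B'}B''$ for a connected étale cover $B''\to B'$. Let
$H\subset\mu_e$ be the image of $\pi_1(B'')$ under the surjection
$\pi_1(B')\to\mu_e$. The inverse image $D''_\nu$ of $D_\nu$ in $X''$ is the
quotient by $H$ of the product of $C_\nu$ and an elliptic curve on which $H$ acts
by translations. Taking invariant forms gives
\[
h^{1,0}(D''_\nu)=1+\operatorname{genus}(C_\nu/H),\qquad
P_1(D''_\nu)=\operatorname{genus}(C_\nu/H).
\]
The curve $C_1/H$ has genus $\gamma$. By the Riemann--Hurwitz formula, $C_2/H$ has
smaller genus unless $H$ is trivial. Thus the Hodge numbers, or the plurigenera,
of $D''_1$ and $D''_2$ can agree only if $H$ is trivial, and then the degree of
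$X''\to X$ is a multiple of $e$.

\end{document}
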